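# ON THE BAHADUR REPRESENTATION FOR LINEAR PROCESSES WITH ARBITRARY INNOVATIONS

Claude

*Autonomous unpublished manuscript*

We prove Kiefer's exact law of the iterated logarithm for the Bahadur remainder of short-range dependent linear processes whose innovations may be discrete, singular or heavy-tailed. The constant contains the long-run variance and a clustering factor. For regularly decaying coefficients, no smoothness assumption is needed. For general coefficients, a smooth marginal density ensures the exponent $3/4$ only above a critical rate of decay. We determine that rate and the optimal exponent below it.

## 1. Introduction

Let $(\varepsilon_k)_{k\in\mathbb Z}$ be nondegenerate i.i.d. random variables and let

$$X_k=\sum_{i=0}^\infty a_i\varepsilon_{k-i},\qquad a_0=1. \tag{1}$$

Write $F$ and $f$ for the distribution function and density of $X_0$, and $F_n$ for the empirical distribution function of $X_1,\dots,X_n$. For $0<p<1$ let $\xi_p$ and $\xi_{n,p}$ be the $p$th quantiles of $F$ and $F_n$. The remainder in Bahadur's [2] representation is

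$$R_n=\xi_{n,p}-\xi_p-\frac{p-F_n(\xi_p)}{f(\xi_p)}.$$

Put $L_n=\log\log n$. For i.i.d. observations Kiefer [9] proved that, almost surely,

$$\limsup_{n\to\infty}\pm\frac{R_n}{(L_n/n)^{3/4}}=\frac{2^{5/4}3^{-3/4}[p(1-p)]^{1/4}}{f(\xi_p)}. \tag{2}$$

The closest result for (1) is Theorem 1 of Wu [13]. It requires an innovation density with

$$\sup_x[f_\varepsilon(x)+|f_\varepsilon'(x)|]<\infty. \tag{3}$$

Under the short-range dependence (SRD) condition

$$\mathbb E|\varepsilon_0|^\alpha<\infty,\qquad \sum_i|a_i|^{\min(\alpha/2,1)}<\infty, \tag{4}$$

it gives $R_n=O_{\rm a.s.}[n^{-3/4}(\log n)^{3/4}L_n]$. Under stronger summability it gives $O_{\rm a.s.}[(L_n/n)^{3/4}]$. Remark 3 of [13] asks whether (2) itself extends. Kulik [10] obtained the optimal order uniformly in $p$, again for smooth innovations.

Less is known without an innovation density. Results for mixing sequences, such as [1], need not apply. Hesse [8] assumed $a_i=O(i^{-\kappa})$ with $\kappa>1+2/\alpha$, and Wendler [12] treated more general functionals of dependent innovations. For polynomially decaying coefficients, both bounds miss $n^{-3/4}$ by a power of $n$.

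We prove an exact analogue of (2). It holds under (3) and (4), which answers Wu's question, and it also covers innovations with no density. One might hope to replace (3) by smoothness of $f$ throughout the range (4), but this is false. Consider all processes with a smooth marginal density, $\mathbb E|\varepsilon_0|^\alpha<\infty$ and $a_i=O(i^{-\kappa})$, where $0<\alpha\le2$ and $\kappa>2/\alpha$. We show that the best exponent in $R_n=O_{\rm a.s.}(n^{-\rho+o(1)})$ over this class is

$$\rho=\min\Big\{\frac34,\ 1-\frac1{4(\kappa-1/\alpha)}\Big\}. \tag{5}$$

For finite variance, the critical decay exponent is therefore $\kappa=3/2$.

We start from Gordin's [7] martingale approximation and Wu's [13] splitting of $F_n-F$. Here we condition on a past whose distance depends on the spatial scale. The dyadic treatment of long lags is in the spirit of Peligrad and Utev [11]. The idea of deriving Kiefer's constant from a joint law of the iterated logarithm is taken from Deheuvels and Mason [5].

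Write $\mathcal F_t=\sigma(\varepsilon_k:k\le t)$, $\mathbb E_t=\mathbb E(\cdot|\mathcal F_t)$ and $\mathcal P_t=\mathbb E_t-\mathbb E_{t-1}$. The $\mathcal L^2$ norm is $\|\cdot\|$, and $\langle\cdot\rangle$ denotes predictable quadratic variation. Distribution functions are identified with their measures. We put $h_n=(2L_n/n)^{1/2}$ and $f_0=f(\xi_p)$.

Section 2 states the exact law, and Section 3 treats slowly decaying coefficients. Proofs are given in Sections 4 and 5.

## 2. Kiefer's law for SRD processes

We assume throughout that

$$\mathbb E\Big[\Big(\sum_{i=0}^\infty\min(1,|a_i\varepsilon_0|)\Big)^2\Big]<\infty \tag{6}$$

and that

$$f\text{ exists and is bounded},\qquad f\text{ is Lipschitz near }\xi_p,\qquad f_0>0. \tag{7}$$

Condition (6) follows from (4) by Minkowski's inequality. It makes (1) converge absolutely, and it implies $\sum|a_i|<\infty$.

Let $G_m$ be the distribution function of $\sum_{i<m}a_i\varepsilon_{-i}$, and put

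$$T_{k,m}=\sum_{i\ge m}a_i\varepsilon_{k-i},\qquad \tau_m=\min_{c\in\mathbb R}\mathbb E\min(1,|T_{0,m}-c|).$$

Conditioning on $\varepsilon_{-m}$ shows that $\tau_m\ge\tau_{m+1}$. We use either of two conditions.

**(A)** There are distribution functions $\Phi_m$ with uniformly bounded, uniformly Lipschitz densities, and a nonincreasing summable sequence $\omega_m$, such that $\sup_x|G_m(x)-\Phi_m(x)|\le\omega_m$ for $m\ge1$.

**(B)** $\sum_m\tau_m<\infty$.

Let $I(u)$ be the left-open, right-closed interval with endpoints $\xi_p$ and $\xi_p+u$. For $0<|u|<u_0$, with $u_0$ small, define

$$\lambda(u)=1+2\sum_{1\le j\le|u|^{-1/2}}\mathbb P[X_j\in I(u)\mid X_0\in I(u)] \tag{8}$$

and the *clustering factor*

$$\Lambda=\inf\Big\{c>0:\int_{0<|u|<u_0}\Big(\log\frac1{|u|}\Big)^{-[c/\lambda(u)]^{2/3}}\frac{du}{|u|}<\infty\Big\}. \tag{9}$$

It lies between the lower and upper limits of $\lambda(u)$ at $0$. In particular, $\Lambda=\lim_{u\to0}\lambda(u)$ whenever this limit exists.

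**THEOREM 1.** *Assume (6), (7) and either (A) or (B). Then $\sigma^2=\lim n\operatorname{var}F_n(\xi_p)$ exists, $1\le\Lambda<\infty$, and for either sign*

$$\limsup_{n\to\infty}\pm\frac{R_n}{(L_n/n)^{3/4}}=\frac{2^{5/4}3^{-3/4}(\sigma\Lambda)^{1/2}}{f(\xi_p)}\qquad\text{almost surely.} \tag{10}$$

**COROLLARY 1.** *The law (10) holds in each of the following cases.*

(a) *Conditions (3) and (6) hold, and $f_0>0$.*

(b) *Condition (6) holds, $f_0>0$, and $|a_i|\asymp b_i$ for large $i$, where $b_i>0$ is nonincreasing and $\inf_i b_{2i}/b_i>0$. Here a bounded Lipschitz density $f$ exists automatically.*

(c) *Condition (7) holds, $\mathbb E|\varepsilon_0|^\alpha<\infty$ for some $0<\alpha\le2$, and $a_i=O(i^{-\kappa})$ with $\kappa>\max(2/\alpha,1+1/\alpha)$.*

**PROPOSITION 1.** *In Theorem 1, $\Lambda=1$ if $\varepsilon_0$ has no atoms, or if $a_i-a_{i+1}\sim ci^{-\kappa-1}$ with $c\ne0$ and $\kappa>1$. In every case, $\Lambda=1$ for almost all $p$ at which (7) holds.*

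**REMARK 1.** Case (a) covers the hypotheses of both parts of Theorem 1 in [13]. If all $a_i\ge0$, Harris's inequality gives $\sigma^2\ge p(1-p)$. Under (B) one always has $\sigma>0$; see Remark 3.

**EXAMPLE 1.** Let $a_i=(1+i)^{-\kappa}$ with $\kappa>1$. Then (6) is equivalent to $\mathbb E|\varepsilon_0|^{2/\kappa}<\infty$. For every nondegenerate innovation law with this moment, (10) holds with $\Lambda=1$ wherever $f(\xi_p)>0$.

**EXAMPLE 2.** Let $a_i=2^{-i}$ and let $\varepsilon_0$ be uniform on $\{0,1/2\}$, so that $X_0$ is uniform on $[0,1]$. The variable $X_j-2^{-j}X_0$ is independent of $X_0$ and uniform on $2^{-j}\{0,\dots,2^j-1\}$. Hence the $j$th probability in (8) tends to $2^{-j}$ if $(2^j-1)p$ is an integer, and to $0$ otherwise. If $r$ is the least such $j$, then $\Lambda=(2^r+1)/(2^r-1)$. For instance, $\Lambda=5/3$ at $p=1/3$. Thus the familiar clustering of returns at periodic points changes Kiefer's constant.

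## 3. Slowly decaying coefficients

Suppose $\mathbb E|\varepsilon_0|^\alpha<\infty$ and $a_i=O(i^{-\kappa})$ with $\kappa>2/\alpha$. Subadditivity of $|x|^\alpha$ and the von Bahr–Esseen inequality give, respectively,

$$\tau_m=O(m^{1-\kappa\alpha})\quad(0<\alpha\le1),\qquad \tau_m=O(m^{1/\alpha-\kappa})\quad(1<\alpha\le2). \tag{11}$$

So only the range $1<\alpha\le2$, $2/\alpha<\kappa\le1+1/\alpha$ is left by Corollary 1(c).

**THEOREM 2.** *Assume (6), (7) and $\tau_m=O(m^{-\gamma})$ for some $1/2<\gamma<1$. Then*

$$R_n=O_{\rm a.s.}\big[(L_n/n)^{1-1/(4\gamma)}\big]. \tag{12}$$

**THEOREM 3.** *Let $1<\alpha\le2$, $2/\alpha<\kappa<1+1/\alpha$ and $\delta>0$. Put $\gamma=\kappa-1/\alpha$ and $\rho=1-1/(4\gamma)$. There is a process (1) such that:*

(i) *$\varepsilon_0$ is symmetric and integer-valued, $\mathbb E|\varepsilon_0|^\alpha<\infty$, and all moments are finite if $\alpha=2$;*

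(ii) *the $a_i$ are positive, nonincreasing and $O(i^{-\kappa})$;*

(iii) *$f$ has bounded derivatives of all orders, and $f(0)>0$;*

(iv) *at $p=1/2$, the bound $R_n=O_{\rm a.s.}(n^{-\rho-\delta})$ fails.*

**REMARK 2.** Theorems 1–3 and (11) prove (5). The processes in Theorem 3 satisfy every hypothesis of Theorem 1(a) in [13] except (3). At the single value $\kappa=1+1/\alpha$ we obtain only $O_{\rm a.s.}(n^{-3/4+\eta})$ for all $\eta>0$. We do not claim that the power of $L_n$ in (12) is optimal.

## 4. Proofs of Theorems 1 and 2

We treat the two theorems together, taking $\gamma=1$ in Theorem 1. Put

$$\nu=2-1/\gamma,\qquad r_n=nh_n^{1+\nu/2}=(2L_nnh_n^\nu)^{1/2},$$

$$S_n=n[F_n(\xi_p)-p],\qquad \Delta_n(u)=n[F_n(\xi_p+u)-F(\xi_p+u)]-S_n.$$

Limits in $N$ are taken along an arbitrary deterministic sequence $N_k$ with $\liminf N_{k+1}/N_k>1$. Probabilities of order $(\log N)^{-c}$, $c>1$, are then summable. We apply the Borel–Cantelli lemma to them without comment.

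### 4.1. Some useful results

Freedman's inequality [6] implies that a martingale $(Z_n)$ with $Z_0=0$ and increments bounded by $b$ satisfies, for $v,x>0$,

$$\mathbb P\Big(\max_{n\le N}|Z_n|>\sqrt{2vx}+2bx,\ \langle Z\rangle_N\le v\Big)\le2e^{-x}. \tag{13}$$

**LEMMA 1.** *Let $H$ and $T$ be independent, and let $H+T$ have a density bounded by $K\ge1$. Put $\tau=\mathbb E\min(1,|T|)$. Then*

$$\sup_x|\mathbb P(H\le x)-\mathbb P(H+T\le x)|\le10K\tau.$$

PROOF. We may assume $0<\tau<1/2$. Then $\mathbb P(|T|\le2\tau)\ge1/2$, so $\mathbb P(H\in I)\le2K(|I|+4\tau)$ for every interval $I$. The distribution function $G$ of $H$ therefore satisfies $|G(x)-G(x-T)|\le2K\min(1,|T|)+8K\tau$. Take expectations. □

Under (B), and in Theorem 2, set $\Phi_m(x)=F(x+c_m)$, where $c_m$ attains the minimum in $\tau_m$. By Lemma 1, in all cases there are $K\ge1$ and positive nonincreasing $\omega_m$, with $\omega_0\ge1$, such that

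$$f\le K,\qquad \Phi_m'\le K,\qquad\sup_x|G_m(x)-\Phi_m(x)|\le\omega_m. \tag{14}$$

Here $\sum\omega_m<\infty$ in Theorem 1, and $\omega_m=C(m+1)^{-\gamma}$ in Theorem 2. It follows that for every interval $I$,

$$\mathbb P(X_{t+j}\in I\mid\mathcal F_t)\le K|I|+2\omega_j,\qquad j\ge0. \tag{15}$$

In Theorem 1 this shows that $\lambda$ is bounded, so $1\le\Lambda<\infty$.

For $0<s<1$ define

$$M(s)=\min\{m:\omega_m\le s\},\qquad B(s)=(K+2)\sum_{j<M(s)}\omega_j,\qquad\Omega(M)=\sum_{l\ge0}(2^lM)^{1/2}\omega_{2^lM}.$$

Then $\Omega(M)\to0$ as $M\to\infty$, and

$$B(s)\le Cs^{\nu-1},\qquad\Omega(M(s))^2\le Cs^\nu. \tag{16}$$

In Theorem 2 these bounds follow by direct summation. In Theorem 1 we even have $\Omega(M(s))^2=o(s)$ as $s\to0$. Indeed, $\eta=\sup_{m\ge M(s)}m\omega_m\to0$, and the dyadic sum of $\sqrt m\min(s,\eta/m)$ is $O(\sqrt{s\eta})$.

Put $w_i(x)=\min(1,|a_ix|)+\mathbb E\min(1,|a_i\varepsilon_0|)$. By (6), $\sum_iw_i(\varepsilon_0)\in\mathcal L^2$. The next lemma is suited to this condition. For stationary sequences with summable $\mathcal L^2$ projections, see Cuny [4].

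**LEMMA 2.** *Let $g_i\ge0$, $i\ge0$, be fixed functions, let $g=\sum g_i$, and suppose $\Theta=\|g(\varepsilon_0)\|<\infty$. Let $y_k\in\mathcal L^2$ be centered and $\mathcal F_k$-measurable, possibly depending on $N$, with $|\mathcal P_ty_k|\le g_{k-t}(\varepsilon_t)$ for $t\le k$. Then $\|\sum_{k\in Q}y_k\|^2\le|Q|\Theta^2$ for finite $Q$, and*

$$\limsup_N\,(NL_N)^{-1/2}\max_{n\le N}\Big|\sum_{k=1}^ny_k\Big|\le8\Theta\qquad\text{almost surely.}$$

PROOF. Assume $\Theta>0$, and set $g_i=0$ for $i<0$. Write $y(Q)=\sum_{k\in Q}y_k=\sum_td_t$, where $d_t=\mathcal P_ty(Q)$. Then

$$|d_t|\le\zeta_t:=\sum_{k\in Q}g_{k-t}(\varepsilon_t)\le g(\varepsilon_t),\qquad\sum_t\zeta_t^2\le\sum_{k\in Q}\chi_k,$$

where $\chi_k=\sum_ig(\varepsilon_{k-i})g_i(\varepsilon_{k-i})$ is stationary and ergodic with mean $\Theta^2$. This proves the first claim.

Since $e^{x-x^2/2}\le1+x+x^2/2$, we have, as in [3],

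$$\mathbb E\exp\Big\{\theta y(Q)-\frac{\theta^2}2\sum_t(d_t^2+\mathbb E_{t-1}d_t^2)\Big\}\le1,\qquad\theta\in\mathbb R.$$

Put $\ell=\log N$. For $Q\subset[1,N]$, optimization in $\theta$ gives

$$\mathbb P\Big(|y(Q)|>8\Theta\sqrt{NL_N},\ \sum_{k=1}^N\chi_k\le2N\Theta^2\Big)\le2\ell^{-32/3}.$$

Split $[1,N]$ into $O(\ell^8)$ blocks of length $O(N\ell^{-8})$. The last bound and the ergodic theorem control the partial sums at the block endpoints.

It remains to bound the sums within blocks. Put $b=\sqrt N/\ell^2$ and split

$$d_t=\mathcal P_t(d_t\mathbf 1_{g(\varepsilon_t)\le b})+\mathcal P_t(d_t\mathbf 1_{g(\varepsilon_t)>b}).$$

By (13) with $x=\ell^2$, the first parts contribute $O(\sqrt N)$, simultaneously for all $N$ initial segments of blocks.

The second parts contribute at most $\sum_t(\eta_t+\mathbb E\eta_t)$, where $\eta_t=\zeta_t\mathbf 1_{g(\varepsilon_t)>b}$ is computed for the whole block $Q$. The $\eta_t$ are independent, and $\sum\mathbb E\eta_t\le|Q|\Theta^2/b=O(\sqrt N\ell^{-6})$. By the ergodic theorem, $\max_Q\sum_{k\in Q}\chi_k=o(N)$, so eventually all $\eta_t\le\sqrt N$. Finally, Chernoff's bound gives

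$$\mathbb P\Big(\sum_t\eta_t\mathbf 1_{\eta_t\le\sqrt N}\ge2\sqrt N\Big)=O(\ell^{-12}).$$

A union bound over the blocks shows that the second parts are also $O(\sqrt N)$. □

**LEMMA 3.** *Let $d_t$, $N_{k-1}<t\le N_k$, be $\mathbb R^2$-valued martingale differences with $|d_t|\le CN_k^{-1/4}$. Let $Z_k$ be their sum and $V_k=\sum\mathbb E_{t-1}d_td_t^\top$. Suppose $2L_{N_k}V_k\to\mathrm{Id}$ almost surely. If $z_k\in\mathbb R^2$ is a bounded sequence and $\sum_k(\log N_k)^{-|z_k|^2-\eta}=\infty$ for some $\eta>0$, then $\liminf|Z_k-z_k|=0$ almost surely.*

PROOF. Fix a small $\delta>0$, and put $L=L_{N_k}$ and $\theta=2Lz_k$. Stop the martingale just before its bracket ceases to be at most $(1+\delta)\mathrm{Id}/(2L)$, and mark stopped quantities by a star. Conditionally on $\mathcal F_{N_{k-1}}$, change the measure by the density $e^{\theta\cdot Z^*-\Psi}$, where

$$\Psi=\sum_t\log\mathbb E_{t-1}e^{\theta\cdot d_t^*}=(\tfrac12+o(1))\,\theta^\top V^*\theta.$$

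Taylor expansion shows that, under the new measure, $Z^*$ is $V^*\theta+o(1)$ plus a martingale of variance $O(1/L)$. Thus the event $|Z^*-V^*\theta|\le\delta$ has new probability at least $1/2$ for large $k$. On this event,

$$\theta\cdot Z^*-\Psi\le[(1+\delta)|z_k|^2+2\delta|z_k|+o(1)]L\le(|z_k|^2+\eta)L.$$

Its original conditional probability is therefore at least $\frac12(\log N_k)^{-|z_k|^2-\eta}$. By Lévy's conditional Borel–Cantelli lemma, it occurs infinitely often. Eventually no stopping takes place, and $V_k\theta-z_k\to0$. Let $\delta\downarrow0$. □

### 4.2. The martingale part

For a nonnegative adapted sequence $Y_t$ and an integer $M\ge1$, define

$$U_t=\sum_{j=1}^{M-1}\mathbb E_tY_{t+j},\qquad Z_t=Y_t+U_t,\qquad q_t=\mathbb E_tY_{t+M},\qquad D_t=\mathcal P_tZ_t.$$

Since $\mathbb E_{t-1}Z_t=U_{t-1}+q_{t-1}$,

$$\sum_{t=1}^nY_t=\sum_{t=1}^nD_t+U_0-U_n+\sum_{t=0}^{n-1}q_t. \tag{17}$$

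**LEMMA 4.** *Suppose $Z_t\le B$ and $q_t\le q$ for constants $B$ and $q$. Let $V_N=\sum_{t=1}^N\mathbb E_{t-1}D_t^2$. With probability $1-O(N^{-3})$, and with absolute constants,*

$$V_N\le C(BNq+B^2\log N), \tag{18}$$

$$\Big|V_N-\sum_{t=1}^N\big[Y_t(Y_t+2U_t)-q_{t-1}(q_{t-1}+2U_{t-1})\big]\Big|\le CB\big(\sqrt{V_N\log N}+B\log N\big). \tag{19}$$

PROOF. We have $\mathbb E_{t-1}D_t^2=Z_t^2-\mathcal P_t(Z_t^2)-(U_{t-1}+q_{t-1})^2$. Hence the difference in (19) equals $U_N^2-U_0^2-\sum\mathcal P_t(Z_t^2)$.

The map $z\mapsto z^2$ is $2B$-Lipschitz on $[0,B]$. Therefore both $\sum D_t$ and $(2B)^{-1}\sum\mathcal P_t(Z_t^2)$ have increments bounded by $B$ and bracket at most $V_N\le NB^2$. Apply (13) with $x=4\log N$ and $v=2^lB^2$, $0\le l\le1+\log_2N$. With the stated probability, both martingales are $O(Q)$, where $Q=\sqrt{V_N\log N}+B\log N$. This proves (19).

By (17), $\sum Y_t\le Nq+CQ$. Since $Y_t(Y_t+2U_t)\le2BY_t$, (19) gives $V_N\le2BNq+CBQ$. Solving for $V_N$ gives (18). □

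Take $Y_t=\mathbf 1_{X_t\in I}$, $s=|I|$ and $M=M(s)$. By (15), Lemma 4 then applies with $B=B(s)$ and $q=(K+2)s$.

### 4.3. The conditional part

The last sum in (17) need not be smooth in the endpoints of $I$. We split it into a smooth term and a small rough term.

**LEMMA 5.** *Let $I$ be an interval or a half-line, and let $q_t=\mathbb P(X_{t+M}\in I\mid\mathcal F_t)$. Then $q_t-F(I)=\Gamma_t+\Sigma_t$, with centered adapted terms satisfying:*

(i) *$\mathbb P\big(\max_{n\le N}|\sum_{t=0}^{n-1}\Gamma_t|>C\,\Omega(M)\sqrt{Nx}\big)\le2e^{-x}$ for $x>0$;*

(ii) *$|\mathcal P_{t-i}\Sigma_t|\le Kw_{M+i}(\varepsilon_{t-i})$ for $i\ge0$;*

(iii) *if $I$ lies in a small fixed neighborhood of $\xi_p$, then*

$$\Big\|\max_{n\le N}\Big|\sum_{t=0}^{n-1}\Sigma_t\Big|\Big\|\le C|I|N^{1-\gamma/2}\log N.$$

PROOF. Put $k=t+M$ and let $m$ run through $M,2M,4M,\dots$. By reverse martingale convergence,

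$$q_t-F(I)=\sum_m(\mathrm{Id}-\mathbb E_{k-2m})\,G_m(I-T_{k,m})\qquad\text{in }\mathcal L^2.$$

Define $\Gamma_t$ and $\Sigma_t$ by replacing $G_m$ with $G_m-\Phi_m$ and $\Phi_m$, respectively. For fixed $m$, the summands with $t$ in one residue class modulo $m$ are martingale differences. There are $\min(m,N)$ classes, each with at most $\lceil N/m\rceil$ terms.

The $m$th summand of $\Gamma_t$ is bounded by $4\omega_m$. By Azuma's maximal inequality and the triangle inequality, its maximal partial sum has sub-Gaussian norm at most $C\sqrt{Nm}\,\omega_m$. Summing over $m$ proves (i).

The projection in (ii) sees only the term with $m\le M+i<2m$. By (14),

$$|\Phi_m(I-y)-\Phi_m(I-y')|\le K\min(1,|y-y'|).$$

Replacing $\varepsilon_{t-i}$ by an independent copy gives (ii).

Under (A), the factor $K$ in the last display can be replaced by $C|I|$. Lemma 2 then gives $\|\sum_{t\in Q}\Sigma_t\|^2\le C|I|^2|Q|$. The Rademacher–Menshov inequality yields (iii).

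In the other cases $\tau_m=O(m^{-\gamma})$, and (7) gives $|F(I-y)-F(I)|\le C|I|\min(1,|y|)$. So the $m$th summand of $\Sigma_t$ has norm at most $C|I|\sqrt{\tau_m}$. Doob's inequality in each class bounds the left side of (iii) by

$$C|I|\sum_m\sqrt{N\min(m,N)\,\tau_m}\le C|I|N^{1-\gamma/2}\log N.\qquad\square$$

### 4.4. Limit theorems for $F_n-F$

For a fixed integer $J\ge1$ put

$$\bar D_t=\sum_{j=0}^{J-1}\mathcal P_t\mathbf 1_{X_{t+j}\le\xi_p},\qquad A_n=\sum_{t=1}^n\bar D_t,\qquad\sigma_J=\|\bar D_0\|.$$

Then $|\bar D_t|\le J$, and $\langle A\rangle_n/n\to\sigma_J^2$ almost surely.

**LEMMA 6.** *There are constants $\delta_J\to0$ such that*

$$\limsup_n\frac{|S_n-A_n|}{nh_n}\le\delta_J\quad\text{almost surely},\qquad\limsup_n\frac{\|S_n-A_n\|}{\sqrt n}\le\delta_J.$$

*Consequently $\sigma$ exists, $|\sigma-\sigma_J|\le\delta_J$, $S_n/\sqrt n\Rightarrow N(0,\sigma^2)$, and $\limsup|S_n|/(nh_n)\le\sigma$ almost surely.*

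PROOF. Use (17) with $Y_t=\mathbf 1_{X_t\le\xi_p}$ and $M=J$. Lemma 5(i), (ii) and Lemma 2, with $N=2^k$, give both bounds with

$$\delta_J=C\,\Omega(J)+C\Big\|\sum_{i\ge J}w_i(\varepsilon_0)\Big\|.$$

For the consequences, apply (13) and the central limit theorem for stationary ergodic martingale differences to $A_n$, and let $J\to\infty$. □

**REMARK 3.** Under (B), $\mathbb E|\mathbb P(X_j\le\xi_p|\mathcal F_0)-p|\le C\tau_j$. So $g_t=\sum_{j\ge1}[\mathbb P(X_{t+j}\le\xi_p|\mathcal F_t)-p]$ converges in $\mathcal L^1$. If $\sigma=0$, letting $J\to\infty$ in $\bar D_t$ gives $g_t-g_{t-1}=p-\mathbf 1_{X_t\le\xi_p}$. Then $e^{2\pi\mathrm ig_0}$ is an eigenfunction of the shift with eigenvalue $e^{2\pi\mathrm ip}\ne1$. This is impossible because the shift is mixing.

**LEMMA 7.** *For each $a>0$ there is $C$ such that, almost surely, for all $0<\eta\le2a$,*

$$\limsup_N\ r_N^{-1}\max_{n\le N}\ \sup_{|u|,|u'|\le ah_N,\ |u-u'|\le\eta h_N}|\Delta_n(u)-\Delta_n(u')|\le C\eta^{\nu/4}.$$

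PROOF. At level $l$, divide $[-ah_N,ah_N]$ into $2^l$ cells of length $s=2^{1-l}ah_N$. Stop at the first level with $s\le r_N/(N\log N)$. There are $O(N)$ cells in all, and for large $N$ each satisfies $Ns^{2-\nu}\ge N^{\nu^2/5}$.

Decompose the increment of $\Delta_n$ over each cell by (17) and Lemma 5, with $M=M(s)$. By (16) and (18), eventually $V_N\le CNs^\nu$ for all cells. Apply (13) and Lemma 5(i) with $x=2(L_N+l)$. Eventually, for all cells and all $n\le N$, the martingale, boundary and $\Gamma$ terms together are at most

$$C\sqrt{Ns^\nu x}+CB(s)x\le Cr_N2^{-l\nu/4}.$$

For the $\Sigma$ terms, take the maximum over $n$ and over the cells of one level, and then sum over levels. By Lemma 5(iii), the result has norm at most

$$C\sum_l2^{-l/2}h_NN^{1-\gamma/2}\log N.$$

Since $\gamma>1/2$ and $r_N\ge N^{1/4}$, this is smaller than $r_N$ by a power of $N$. So the $\Sigma$ terms contribute $o_{\rm a.s.}(r_N)$.

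An interval of length at most $\eta h_N$ is a disjoint union of at most two cells from each level with $s\le\eta h_N$, and at most two pieces of finest cells. By monotonicity of $F_n$, the increment over such a piece exceeds that over its cell, in absolute value, by at most $KNs=o(r_N)$. Summing over levels completes the proof. □

**LEMMA 8.** *Assume the conditions of Theorem 1. Let $u=u_N$ be deterministic with $s=|u|\asymp h_N$. Take $Y_t=\mathbf 1_{X_t\in I(u)}$, $M=M(s)$ and $\mathcal M_n=\operatorname{sgn}(u)\sum_{t=1}^nD_t$. Then, almost surely:*

(i) $\max_{n\le N}|\Delta_n(u)-\mathcal M_n|=o(r_N)$;

(ii) $\langle A,\mathcal M\rangle_N=o(N\sqrt s)$;

(iii) $\langle\mathcal M\rangle_N=Nf_0s[\lambda(u)+o(1)]$.

PROOF. Part (i) follows from (17) and Lemma 5, since $B(s)=O(1)$ and $\Omega(M)^2=o(s)$.

Put $B_i=(K+2)\sum_{j\ge i}\omega_j$, so that $\sum_{i\le j<M}\mathbb E_tY_{t+j}\le B_i$ and $B_i\to0$. For fixed $j\ge0$, Markov's inequality gives

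$$\sum_{t=1}^N\mathbb E_{t-1}Y_{t+j}=O_{\rm a.s.}(Ns\log^2N). \tag{20}$$

(ii) Write $D_t=D_t'+D_t''$ with $D_t'=\sum_{j<i}\mathcal P_tY_{t+j}$. By (20), $D'$ contributes $O(Ns\log^2N)$ to the cross bracket. Apply Lemma 4 to the sequence $\mathbb E_tY_{t+i}$, with $M-i$ in place of $M$. It shows that the bracket of $\sum D_t''$ is eventually at most $CB_iNs$. By the Cauchy–Schwarz inequality, $D''$ contributes at most $CJN\sqrt{B_is}$. Let $i\to\infty$.

(iii) The error in (19) is $o(Ns)$. By (20), $\sum U_{t-1}\le NB_i+o(N)$ for every $i$. Since $q_t\le Cs$, the terms in (19) containing $q_{t-1}$ therefore sum to $o(Ns)$. Lemma 7 gives $\sum Y_t\sim Nf_0s$.

Lags $j\ge i$ contribute $O(B_iNs)$ to $\sum Y_tU_t$. By (15), they contribute $O(B_i+\sqrt s)$ to $\lambda(u)$. It remains to prove, for fixed $j\ge1$, that

$$\sum_{t=1}^N\mathbb E_t(Y_tY_{t+j})=N\,\mathbb E(Y_0Y_j)+o_{\rm a.s.}(Ns). \tag{21}$$

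Fix $0<\eta<1$. Bound $\mathbf 1_{I(u)}$ above and below by $[0,1]$-valued, $(\eta s)^{-1}$-Lipschitz functions that agree with it except within $\eta s$ of the endpoints. For either function $\phi$, let $W_k=\mathbb E_k[\phi(X_k)\phi(X_{k+j})]$. The two expectations $\mathbb EW_k$ differ by $O(\eta s)$.

Replace $\varepsilon_t$ by an independent copy $\varepsilon'$, and put $i=k-t\ge0$. The product $\phi(X_k)\phi(X_{k+j})$ changes by at most

$$\min\{1,\ (|a_i|+|a_{i+j}|)|\varepsilon_t-\varepsilon'|/(\eta s)\}.$$

It changes only if $X_k$ or its modified version lies in the support of $\phi$. Given $\mathcal F_t$ and $\varepsilon'$, this has probability at most $6Ks+4\omega_i$, by (15). Hence

$$|\mathcal P_tW_k|\le C_\eta(w_i+w_{i+j})(\varepsilon_t)+4\omega_i.$$

Recall that $Ns\asymp\sqrt{NL_N}$. By Lemma 2, the upper limit of $|\sum_{k=1}^N(\mathbb E_{k-m}W_k-\mathbb EW_k)|/(Ns)$ tends to $0$ as $m\to\infty$.

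For fixed $m$, the variables $W_k-\mathbb E_{k-m}W_k$ have variance $O(s)$ and are orthogonal at lags at least $m$. By Chebyshev's inequality their sum is $o_{\rm a.s.}(Ns)$. Letting $m\to\infty$ and then $\eta\downarrow0$ proves (21). □

### 4.5. Proofs

PROOF OF THEOREM 2. By (7),

$$n[F_n(\xi_p+u)-p]=S_n+nf_0u+O(nu^2)+\Delta_n(u). \tag{22}$$

Take $u=\pm ah_n$ with $a>\sigma/f_0$. Since $r_n=o(nh_n)$, Lemmas 6 and 7 show that eventually $|\xi_{n,p}-\xi_p|\le ah_n$. Lemma 7 also shows that the jumps of $nF_n$ in this range are $o(r_n)$.

Now put $u=\xi_{n,p}-\xi_p$ in (22). We obtain

$$nf_0R_n=-\Delta_n(\xi_{n,p}-\xi_p)+o(r_n)=O(r_n)$$

almost surely, which is (12). □

PROOF OF THEOREM 1. The preceding argument applies with $\gamma=1$. It gives $R_n=o(h_n)$, so another application of Lemma 7 yields

$$nf_0R_n=-\Delta_n\big(-S_n/(nf_0)\big)+o_{\rm a.s.}(r_n). \tag{23}$$

If $\sigma=0$, Lemmas 6 and 7 make the right side $o(r_n)$. Assume $\sigma>0$. Since $r_n/n=2^{3/4}(L_n/n)^{3/4}$, we must show that

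$$\limsup_n\pm\, nf_0R_n/r_n=(2\cdot3^{-3/2}\sigma\Lambda)^{1/2}.$$

For $u=vh_N/f_0$, with $|v|\asymp1$, and for large $J$, consider the martingale

$$\Big(\frac{A_n}{\sigma_JNh_N},\ \frac{\mathcal M_n}{\sqrt{\lambda(u)|v|}\,r_N}\Big),\qquad n\le N. \tag{24}$$

Its increments are $O(N^{-1/4})$. By Lemma 8, its bracket at $N$ is $(\mathrm{Id}+o(1))/(2L_N)$ almost surely. For $c>0$ write $z(u)=[c/\lambda(u)]^{1/3}$.

*Upper bound.* Fix $c>\Lambda$ and $\beta>1$, and take $N_k=\lfloor\beta^k\rfloor$. For almost every $v$,

$$\sum_N(\log N)^{-z(vh_N/f_0)^2}<\infty.$$

Indeed, integrate the series against $dv/|v|$ over a compact set not containing $0$. The ranges of $vh_N/f_0$ have bounded overlap, and $\log(1/h_N)\asymp\log N$. So the integral is finite by (9).

For such $v$, apply (13) with $x=z(u)^2L_N$ to the projections of (24) on a countable dense set of directions. Use Lemmas 6 and 8(i), and let $J\to\infty$. This gives, almost surely,

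$$\max_{n\le N}\Big[\frac{S_n^2}{(\sigma Nh_N)^2}+\frac{\Delta_n(u)^2}{\lambda(u)|v|r_N^2}\Big]\le z(u)^2+o(1).$$

Fix a finite $\eta$-net of $[-2\beta\sigma,2\beta\sigma]$ consisting of such points $v$. For $N_{k-1}<n\le N=N_k$, choose $v$ in the net within $\eta$ of $-S_n/(nh_N)$. With $y=|S_n|/(\sigma Nh_N)$ we have $|v|\le\beta\sigma y+\eta+o(1)$. Since $\max_{y\ge0}y(z^2-y^2)=2\cdot3^{-3/2}z^3$ and $\lambda z^3=c$,

$$\Delta_n(u)^2/r_N^2\le2\cdot3^{-3/2}\beta\sigma c+C\eta+o(1).$$

Apply Lemma 7 and (23), and let $\eta\downarrow0$, $\beta\downarrow1$ and $c\downarrow\Lambda$.

*Lower bound.* Fix $0<c<c'<\Lambda$. There are $u_k$ with $u_{k+1}/u_k\to0$ and

$$\sum_k(\log1/|u_k|)^{-[c'/\lambda(u_k)]^{2/3}}=\infty.$$

To obtain them, choose in each dyadic shell a point where the summand is at least half its supremum over the shell. The resulting series diverges by (9). Then, for $l=1,2,\dots$ in turn, keep a sufficiently distant finite set of shells from one residue class modulo $l$ whose terms sum to at least $1$.

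Choose $N=N_k$ so that $f_0|u_k|\sim3^{-1/2}\sigma z(u_k)h_N$. Then $N_{k-1}/N_k\to0$. By (18) at time $N_{k-1}$, the bracket of (24) at that time is $o(1/L_N)$. By (13), its value there tends to $0$.

Apply Lemma 3 to the remaining increments, with

$$z_k=z(u_k)\big(-3^{-1/2}\operatorname{sgn}u_k,\ \mp(2/3)^{1/2}\big).$$

The divergence condition holds because $c<c'$ and $\lambda$ is bounded. Almost surely, along a subsequence,

$$\Big|u_k+\frac{S_N}{Nf_0}\Big|\le(C\delta_J+o(1))h_N,\qquad\frac{\Delta_N(u_k)}{r_N}\to\mp(2\cdot3^{-3/2}\sigma c)^{1/2}.$$

Apply Lemma 7 and (23), and let $J\to\infty$ and $c\uparrow\Lambda$. □

In the next two proofs we use the fact that, for a nondegenerate law, $|\mathbb Ee^{\mathrm iy\varepsilon_0}|\le e^{-cy^2}$ for some $c>0$ and all small $y$.

PROOF OF COROLLARY 1. In case (a), condition (A) holds with $\Phi_m=G_m$. In case (c), (4) holds and (11) gives (B).

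In case (b), fix a small $c_0>0$. For large $|y|$, let $r$ be the least index with $|y|b_r\le c_0$. The doubling condition gives $r\ge|y|^{c}$ for some $c>0$, and $|ya_i|\asymp c_0$ for $r\le i<2r$. Hence the characteristic function of $G_m$ is bounded by $Ce^{-c'|y|^c}$ on $|y|\le c_0/b_{\lfloor m/2\rfloor}$, uniformly in $m$.

Take an integrable variable $Z$ whose characteristic function vanishes outside $[-c_0,c_0]$. Let $\Phi_m$ be the convolution of $G_m$ with the law of $b_{\lfloor m/2\rfloor}Z$. By Fourier inversion, the densities of $\Phi_m$ are uniformly bounded and uniformly Lipschitz. Lemma 1 gives (A) with $\omega_m=Cb_{\lfloor m/2\rfloor}$.

Under (A), $\Phi_m\to F$ weakly, so $F$ has a bounded Lipschitz density. □

PROOF OF PROPOSITION 1. By (15), it suffices to prove $\mathbb P[X_0\in I(u),X_j\in I(u)]=o(|u|)$ for each fixed $j\ge1$. If $\varepsilon_0$ has no atoms, this follows by conditioning on $\mathcal F_{j-1}$.

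In the second case, $a_i\sim(c/\kappa)i^{-\kappa}$ and $a_{i+j}-a_i\sim-jci^{-\kappa-1}$. For large $|x|+|y|$, let $r$ be the least integer with $|x|r^{-\kappa}+|y|r^{-\kappa-1}\le c_0$, where $c_0$ is small. For $r\le i<2r$, the numbers $xa_i+y(a_{i+j}-a_i)$ are then small. Their squares sum to at least $c_1r$, because $t^{-\kappa}$ and $t^{-\kappa-1}$ are linearly independent on $[1,2]$. Since $r\ge c_2(|x|+|y|)^{1/(\kappa+1)}$, the characteristic function of $(X_0,X_j-X_0)$ is integrable. So $(X_0,X_j)$ has a bounded density.

Finally, suppose that $\varepsilon_0$ has an atom. As $F$ is continuous, infinitely many $a_i$ are nonzero. Since $a_i\to0$, so are infinitely many $a_{i+j}-a_i$. By Lévy's theorem, a convergent series of independent variables has no atoms when the product of their largest atom masses is zero. Thus $\mathbb P(X_j=X_0)=0$.

The measures $\mathbb P(X_0\in\cdot\,,\,|X_j-X_0|\le1/l)$ therefore have densities $f_l\downarrow0$ almost everywhere. The required estimate holds whenever $\xi_p$ is a common Lebesgue point of the $f_l$ with $f_l(\xi_p)\to0$. Since $F$ is Lipschitz, the exceptional values of $p$ form a null set. □

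## 5. The sharpness of Theorem 2

We now prove Theorem 3. At a sparse sequence of scales $b$, our process is the sum of a $b\mathbb Z$-valued term and a slowly moving term. The second term smooths the marginal distribution, but leaves an oscillation of period $b$ in the empirical distribution.

### 5.1. The construction

We may assume $\delta<1/4$. Put $\chi=1/(2\gamma)\in(1/2,1)$, and fix $0<\eta<\min(\delta,\chi-1/2,1-\chi)$.

Choose $\beta\in(\alpha,2)$, or $\beta=2$ if $\alpha=2$, and choose $\gamma'>\kappa-1/\beta$. Take them so close to $\alpha$ and $\gamma$ that $\gamma'<\min(2\gamma,2\kappa/3)$ and that $\chi'=\beta(\kappa-\gamma')/(2\gamma')$ satisfies

$$\chi'<1-\eta,\qquad\chi'-\eta>\max\{1/2,\ \chi-2\delta,\ \chi-(1+\gamma)\chi\eta\}. \tag{25}$$

This is possible because $\chi'\to\chi$, $\gamma<2\kappa/3$ and $(1+\gamma)\chi>1$.

Let $\varepsilon_0$ have characteristic function $e^{-\psi}$, where $\psi(y)=(1-\cos y)^{\beta/2}$. This is a continuous-time simple random walk evaluated at an independent positive $(\beta/2)$-stable time, or at time $1$ if $\beta=2$. So (i) holds.

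Choose increasing integers $l_r$ such that $j_r=\lfloor\gamma'l_r/\kappa\rfloor$ satisfies $j_{r+1}\ge2^{l_r}$. Define multiplicities

$$\mu_j=0\quad(j_r<j<l_r),\qquad\mu_{l_r}=\lceil2^{l_r/\kappa}\rceil,\qquad\mu_j=(j+1)^2\quad\text{otherwise}.$$

Let $(a_i)$ list the numbers $2^{-j}$, $j\ge0$, in nonincreasing order with these multiplicities. Since $\sum_{l\le j}\mu_l=O(2^{j/\kappa})$, (ii) holds.

At stage $r$ put

$$a=2^{-l_r},\qquad b=2^{-j_r},\qquad\mu=\mu_{l_r},\qquad\theta=2\pi/b,\qquad m=1/\psi(\theta a).$$

Then $a\asymp\mu^{-\kappa}$, $b\asymp\mu^{-\gamma'}$ and $m\asymp(b/a)^\beta\asymp b^{-2\chi'}$. Since $\beta(\kappa-\gamma')<1$, the ratio $\mu/m$ grows like a positive power of $\mu$.

For large $|y|$, let $j$ be the least index with $\mu_j>0$ and $2^{-j}|y|\le\pi$. Then

$$\mu_j\psi(2^{-j}y)\ge c\log^2|y|. \tag{26}$$

Indeed, if $j$ is not one of the $l_r$, then $2^{-j}|y|>\pi/2$. If $j=l_r$, then $\pi/b<|y|\le\pi/a$, and the left side is at least $c\mu/m$. The characteristic function of $X_0$ is therefore positive and $O(e^{-c\log^2|y|})$. This proves (iii). By symmetry, $\xi_{1/2}=0$.

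From now on $r\to\infty$, and

$$n_0=\lfloor b^{-2+2\eta}\rfloor,\qquad n'=\lfloor b^{-2+2(1+\gamma)\eta}\rfloor,\qquad\mathcal X=\{x\in b\mathbb Z:|x|\le b^{1-2\eta}\}.$$

### 5.2. A lower bound for the oscillation

**LEMMA 9.** *There is $c>0$ such that, for all large $r$,*

$$\mathbb P\Big(\min_{x\in\mathcal X}\ \sup_{x\le u\le x+b}|\Delta_{n_0}(u)|\ge cb^{\eta-\chi'}\Big)\ge c.$$

PROOF. The number of coefficients that are at least $b$ is $\ell=O(\log^3(1/b))$. Write $X_k=H_k+T_k$, where $T_k=T_{k,\ell}$ and $H_k\in b\mathbb Z$. Put $T_k^0=a\sum_{i=\ell}^{\ell+\mu-1}\varepsilon_{k-i}$. The restrictions on $\gamma'$ give

$$\mathbb E|T_k^0|\le Ca\mu^{1/\alpha}\le Cb^{1/2},\qquad\mathbb E|T_k-T_k^0|\le Ca\log^2(1/a)\le Cb^{3/2}. \tag{27}$$

Let $\Xi=\sum_{k=1}^{n_0}e^{\mathrm i\theta T_k^0}$. We have $\mathbb Ee^{\mathrm i\theta(T_k^0-T_l^0)}=e^{-2\min(|k-l|,\mu)/m}$, and $m=o(n_0)$ by (25). Hence $\mathbb E|\Xi|^2\ge cn_0m$.

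For $k_1\le k_2\le k_3\le k_4$, at least $\min(k_2-k_1,\mu)+\min(k_4-k_3,\mu)$ innovations occur in exactly one of the four sums $T_{k_i}^0$. In the expansion of $\mathbb E|\Xi|^4$, each of them contributes a factor $e^{-1/m}$. Thus

$$\mathbb E|\Xi|^4\le C(n_0m+n_0^2e^{-\mu/m})^2\le C(n_0m)^2.$$

By the Paley–Zygmund inequality,

$$\mathbb P\big(b|\Xi|\ge cb^{\eta-\chi'}\big)\ge c. \tag{28}$$

For $y\in b\mathbb Z$, Fourier inversion gives $\mathbb P(H_0=y)=bg(y)$, where

$$g(y)=\frac1{2\pi}\int_{-\pi/b}^{\pi/b}e^{-\mathrm ity}\,\mathbb Ee^{\mathrm itH_0}\,dt.$$

For $|t|\le\pi/b$, the index in (26) is at most $j_r$. So $g$ is bounded and Lipschitz, uniformly in $r$. Also $g(0)\ge c$, since $\mathbb Ee^{\mathrm itH_0}\ge\mathbb Ee^{\mathrm itX_0}>0$.

Put $\zeta_k(x)=e^{\mathrm i\theta X_k}\mathbf 1_{x<X_k\le x+b}$ and $Z(x)=\sum_{k=1}^{n_0}\zeta_k(x)$. We have $e^{\mathrm i\theta X_k}=e^{\mathrm i\theta T_k}$, and $(x-T_k,x+b-T_k]$ contains exactly one point of $b\mathbb Z$. Therefore

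$$\mathbb E_{k-\ell}\zeta_k(x)=be^{\mathrm i\theta T_k}\big[g(0)+O(|x|+b+|T_k|)\big].$$

By (27), these conditional expectations sum to $bg(0)\Xi+O_{\mathbb P}(n_0b^{3/2})$, uniformly on $\mathcal X$.

The differences $\zeta_k(x)-\mathbb E_{k-\ell}\zeta_k(x)$ are orthogonal at lags at least $\ell$. Their sum thus has second moment $O(n_0\ell b)$. Since $|\mathcal X|=O(b^{-2\eta})$, (25) gives

$$\max_{x\in\mathcal X}|Z(x)-bg(0)\Xi|=O_{\mathbb P}\big(\sqrt{\ell/b}\big)=o_{\mathbb P}(b^{\eta-\chi'}).$$

On the other hand, $\int_x^{x+b}e^{\mathrm i\theta u}f(u)\,du=O(b^2)$. Integration by parts gives

$$|Z(x)|\le(2+2\pi)\sup_{x\le u\le x+b}|\Delta_{n_0}(u)|+O(n_0b^2).$$

As $n_0b^2\le1$, the lemma follows from (28). □

### 5.3. Proof of Theorem 3

Only (iv) remains. Suppose that $R_n=O_{\rm a.s.}(n^{-\rho-\delta})$. By (11), the process satisfies the assumptions of Theorem 2, so Lemmas 6 and 7 apply. Since the coefficients are positive, $\sigma^2\ge1/4$.

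Put $n_1=n_0+n'$, $x_n=-S_n/(nf_0)$ and

$$d=n_0^{-1}+\max_{n_0\le n\le n_1}\big(|R_n|+|x_{n+1}-x_n|\big).$$

Then $d=O_{\mathbb P}(n_0^{-\rho-\delta})=o_{\mathbb P}(b)$. By Lemma 6, $\max_{n_0\le n\le n_1}|x_n|=O_{\mathbb P}(h_{n_0})$. Moreover, $h_{n_0}$ is both $o(b^{1-2\eta})$ and $o(h_{n'})$.

We have

$$x_{n_1}-x_{n_0}=-\frac{S_{n_1}-S_{n_0}}{n_1f_0}+o_{\mathbb P}\Big(\frac{\sqrt{n'}}{n_0}\Big),\qquad\frac{\sqrt{n'}}{n_0}\asymp b^{1-(1-\gamma)\eta}.$$

The central limit theorem in Lemma 6 gives $|x_{n_1}-x_{n_0}|/b\to\infty$ in probability. Let $U$ be the interval between $x_{n_0}$ and $x_{n_1}$, shortened by $3d$ at each end. With probability tending to $1$, $U$ contains $[x,x+b]$ for some $x\in\mathcal X$.

The sequence $x_n$ moves in steps of at most $d$. So for each $u\in U$ there are $n,\bar n\in[n_0,n_1]$ with

$$x_n\in[u-3d,u-2d],\qquad x_{\bar n}\in[u+2d,u+3d].$$

Then $\xi_{n,1/2}\le u<\xi_{\bar n,1/2}$, that is, $F_n(u)\ge1/2>F_{\bar n}(u)$. By (22),

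$$\Delta_n(u)\ge-Cn_0(d+u^2),\qquad\Delta_{\bar n}(u)\le Cn_0(d+u^2).$$

By stationarity and Lemma 7,

$$\max_{n_0\le n\le n_1}\ \sup_{|u|\le h_{n'}}|\Delta_n(u)-\Delta_{n_0}(u)|=O_{\mathbb P}(r_{n'}).$$

Combining these bounds gives

$$\sup_{u\in U}|\Delta_{n_0}(u)|=O_{\mathbb P}\big(n_0^{\chi/2-\delta}+r_{n'}\big).$$

Here $n_0^{\chi/2-\delta}\le b^{-\chi+2\delta}$ and $r_{n'}=b^{-\chi+(1+\gamma)\chi\eta+o(1)}$. By (25), both are $o(b^{\eta-\chi'})$. This contradicts Lemma 9. □
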